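\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\xR}{\mathbb{R}}
\newcommand{\xN}{\mathbb{N}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{en}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CN}{\mathcal C_N(\Omega)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

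\title{\bf Global Controllability of Point-Vortex Systems\\ by Stationary Boundary Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely many point vortices of arbitrary nonzero intensities in a bounded, possibly multiply connected, planar Lipschitz domain. The control is a time-independent Dirichlet or Neumann datum supported in a given open piece of the boundary. We prove that every collision-free configuration can be steered exactly to every other one, in any prescribed time. This removes the disjointness and small-time restrictions from a theorem of Ammari, Hmidi and Yang, and answers their question on permutations. The controlled trajectories with given endpoints approximate every path in $L^p$ for $p<\infty$, but not for $p=\infty$. We also show that fast transfers can be kept uniformly away from collisions and from the boundary if and only if no group of vortices is exchanged cyclically. The proof uses heteroclinic cycles of a strong harmonic flow, which the vortices close by sliding along the boundary.
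\end{abstract}

\tableofcontents

\section{Introduction}

A point vortex in a planar ideal fluid is moved by the other vortices, by its interaction with the boundary, and by the irrotational background flow. Ammari, Hmidi and Yang~\cite{AHY} recently treated this background flow as a control, generated by data on a small part of the boundary. They showed that time-dependent data can produce any smooth collision-free motion. For stationary data they proved the following result~\cite[Theorem 4.1]{AHY}. If the initial and final positions are joined by mutually disjoint nontrivial real-analytic arcs, then the transfer can be achieved, close to these arcs, in every sufficiently short time. In particular, the $2N$ endpoints have to be distinct. Whether a stationary control can permute the vortices, or even exchange two of them, was left open~\cite[Remark 4.3]{AHY}.

\medskip

The aim of this paper is to show that no hypothesis on the endpoints or on the time is needed. The difficulty with permutations is structural. In~\cite{AHY} the control is so strong that the vortices essentially follow a gradient flow. The potential increases along such a flow, so that no point can take the place of another one which takes its place. Any exchange must therefore use the uncontrolled dynamics at leading order. Moreover, the paths of exchanged vortices form a closed curve, and the gradient of a harmonic function cannot be prescribed, even approximately, along a closed curve.

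\medskip

We mention some related work. Strong potential flows combined with a rescaling of time go back to Coron's work on the Euler equation~\cite{Coron}. Point vortices can also be controlled through the time-dependent motion of an additional vortex. This is due to Dorsz and Glass, and was extended to other singular kernels by Mertz, Nersesyan and Rissel; see~\cite{MNR} and the references there. Liu, L\"u and Zuazua~\cite{LLZ} realized arbitrary finite correspondences, including permutations, by autonomous vector fields taken from a linear class which approximates all smooth compactly supported fields. Harmonic gradients do not form such a class, and for them the conclusion is false in the absence of drift. As in~\cite{LLZ}, we complete a correspondence into cycles and obtain exact endpoints by a topological argument. Bartsch, Dai and Gebhard~\cite{BDG} used the fast motion of vortices near a $C^3$ boundary to construct uncontrolled choreographies of identical vortices close to that boundary. The same fast motion is the source of our exchanges. Finally, we glue trajectories by means of Shilnikov's boundary value problem~\cite{Shilnikov}, in the spirit of Lin's method~\cite{Lin}.

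\subsection{Formulation of the system}

We work in the setting of~\cite{AHY}. Thus $\Omega\subset\xR^2$ is a bounded connected Lipschitz domain with outer boundary $\Sigma_0$ and inner boundary components $\Sigma_1,\dots,\Sigma_m$, where $m\ge0$. Its Dirichlet Green function and Robin function are
$$
G_\Omega(X,Y)=\tfrac1{2\pi}\ln|X-Y|+\tilde R_\Omega(X,Y),\qquad R_\Omega(X)=\tilde R_\Omega(X,X).
$$
Let $W_l$ be the harmonic measure of $\Sigma_l$ and let $\mathsf A=(\int_\Omega\nabla W_l\cdot\nabla W_{l'})_{1\le l,l'\le m}$. We fix $N\ge1$, intensities $\kappa_1,\dots,\kappa_N\neq0$ and circulations $\mathscr C_1,\dots,\mathscr C_m$. On the configuration space
$$
\CN:=\{\bm X\in\Omega^N: X_j\ne X_k\text{ for }j\ne k\}
$$
we set $\bm b(\bm X):=(\mathscr C_l-\sum_k\kappa_kW_l(X_k))_{l=1}^m$ and
\begin{equation}\label{eq:H0}
\mathcal H_0(\bm X):=\frac12\sum_{j\ne k}\kappa_j\kappa_kG_\Omega(X_j,X_k)+\frac12\sum_j\kappa_j^2R_\Omega(X_j)-\frac12\bm b^T\mathsf A^{-1}\bm b .
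\end{equation}
With $\nabla^\perp=(-\partial_y,\partial_x)$, the uncontrolled velocity, or \emph{drift}, of the $j$-th vortex is
\begin{equation}\label{eq:V}
V_j(\bm X):=\frac1{\kappa_j}\nabla^\perp_{X_j}\mathcal H_0
=\sum_{k\ne j}\kappa_k\nabla_X^\perp G_\Omega(X_j,X_k)+\frac{\kappa_j}2\nabla^\perp R_\Omega(X_j)+\sum_{l=1}^m(\mathsf A^{-1}\bm b)_l\nabla^\perp W_l(X_j).
\end{equation}
The controlled system is
\begin{equation}\label{eq:KR}
\dot X_j=V_j(\bm X)+\nabla\Phi(X_j),\qquad 1\le j\le N,
\end{equation}
and its solutions are understood to take values in $\CN$. We write $d(X):=\dist(X,\partial\Omega)$, and $\sep(\bm X)$ denotes the smallest of the numbers $d(X_j)$ and $|X_j-X_k|$, $j\ne k$.

\subsection{Boundary control}

Fix a nonempty relatively open set $\Sigma\subset\partial\Omega$. Let $C_c^\infty(\Sigma)$ consist of those restrictions to $\partial\Omega$ of smooth functions on $\xR^2$ which have compact support in $\Sigma$. The potential $\Phi\in H^1(\Omega)$ is harmonic and satisfies
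$$
\Phi|_{\partial\Omega}=f\in C_c^\infty(\Sigma)\qquad\text{or}\qquad
\partial_n\Phi|_{\partial\Omega}=g\in C_c^\infty(\Sigma),\quad\int_{\partial\Omega}g=0 .
$$
We fix one of these two types of control; all statements hold for both. \emph{Controls never depend on time in this paper}, and a \emph{controlled trajectory} is a solution of~\eqref{eq:KR} for such a control.

Let $\mathcal S$ be the linear space of single-valued functions $\Psi$ on $\Omega$ such that $\nabla^\perp\Psi=\nabla\Phi$ for the potential $\Phi$ of some control. We mostly work with the rescaled system
\begin{equation}\label{eq:fast}
\dot Z_j=\eps V_j(\bm Z)+\nabla^\perp\psi(Z_j),\qquad 1\le j\le N,
\end{equation}
which, for any smooth stream function $\psi$, conserves the energy
\begin{equation}\label{eq:K}
\mathcal K(\bm Z):=\eps\mathcal H_0(\bm Z)+\sum_j\kappa_j\psi(Z_j).
\end{equation}
If $\eps>0$ and $\psi\in\mathcal S$, then $\bm X(t)=\bm Z(t/\eps)$ is a controlled trajectory, with stream function $\psi/\eps$.

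\subsection{Main results}

Our main result is stated precisely in Theorem~\ref{thm:main}.

\begin{theorem}[Global stationary controllability, rough statement]
For all $\bm X^\ini,\bm X^\fin\in\CN$ and all $T>0$, there is a controlled trajectory with $\bm X(0)=\bm X^\ini$ and $\bm X(T)=\bm X^\fin$. It can be chosen arbitrarily close in $L^p(0,T)$, $p<\infty$, to any given path in $\Omega^N$.
\end{theorem}

The proof combines three mechanisms. The first one closes the loops. A vortex which a strong flow pushes towards $\partial\Omega$ cannot leave the domain, because the Robin function blows up there. It slides along the boundary, in negligible time, to the next point where the stream function has the same value, and returns into $\Omega$ from there. During this passage the potential decreases.

The second mechanism sets the time. The vortices wait near saddle points of the strong flow, and they jump from one saddle to the next, one at a time, along heteroclinic orbits. The saddles can be placed at will, and the waiting times are arbitrary.

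The third mechanism balances the energy. Conservation of $\mathcal K$ determines the change of the stream function in each jump, and these changes must add up to zero around each loop. We achieve this by extra jumps, in which two vortices exchange a prescribed amount of energy through their logarithmic interaction. The localized Runge theorem of~\cite{AHY} is used only at the end, to replace the resulting flow by an admissible one.

\medskip

Our second result shows that the excursions in this construction cannot all be avoided. See Theorems~\ref{thm:track} and~\ref{thm:dich} and Proposition~\ref{prop:infty}.

\begin{theorem}[Uniform tracking and its limits, rough statement]\
\begin{enumerate}[label=(\arabic*)]
\item Smooth motions along mutually disjoint arcs can be followed in every $C^k$ norm, with exact endpoints, in any time and without re-parametrization.
\item If some vortices are exchanged cyclically in time $T$, then $\min_t\sep(\bm X(t))\le CT$. For every other transfer, $\sep(\bm X(t))$ can be kept bounded below as $T\to0$.
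\item For all $\bm X^\ini$, $\bm X^\fin$ and $T$, some smooth collision-free path with these endpoints is not a uniform limit of controlled trajectories.
\end{enumerate}
\end{theorem}

Our existence proofs are qualitative and give no bound on the size of the control.

\medskip

Section~\ref{sect:gate} studies the passage along the boundary. In Section~\ref{sect:ref} we choose the saddles and construct the reference flow. Section~\ref{sect:main} contains the proof of the main theorem, and Section~\ref{sect:unif} that of the second result. Appendix~\ref{app} gathers the approximation lemmas and the estimates for the Green function.

\section{Passage along the boundary}\label{sect:gate}

In this section we determine the limit of~\eqref{eq:fast} as $\eps\to0$ when the flow of $\nabla^\perp\psi$ would carry one vortex out of $\Omega$.

\subsection{The drift near a Lipschitz boundary}

A \emph{window} is a rectangle $Q=[-a,a]\times[-b,b]$, in some positively oriented Cartesian coordinates $(x,y)$, such that $\Omega$ coincides with
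$$
\Omega_\chi:=\{y>\chi(x)\}
$$
in a neighborhood of $Q$. Here $\chi:\xR\to\xR$ is Lipschitz and $|\chi|<b$ on $[-a,a]$. Every boundary point is the center of arbitrarily small windows. Although the boundary need not have a tangent, the drift in a window has a definite direction.

\begin{lemma}\label{lem:Lambda}
Let $Q$ be a window, let $1\le j\le N$ and $\sigma:=\sgn\kappa_j$. There are $\theta,c>0$ such that the function $\Lambda(x,y):=\sigma x(1+\theta y)$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The function $x\mapsto\sigma\Lambda(x,\chi(x))$ is strictly increasing on $[-a,a]$.
\item For every $\delta>0$ there is $C_\delta$ such that, if $X_j\in Q\cap\Omega$ and $|X_k-X_j|\ge\delta$ for all $k\ne j$, then
$$
\nabla\Lambda(X_j)\cdot V_j(\bm X)\ge\frac c{d(X_j)}-C_\delta .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_\chi$ and $R_\chi$ be the Green and Robin functions of $\Omega_\chi$.

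\step{Step 1: The epigraph.} We use complex notation and set $\ell:=(1+\Lip(\chi)^2)^{1/2}$. Fix $z_0=x_0+iy_0\in\Omega_\chi$, and define
$$
\rho:=y_0-\chi(x_0),\qquad z_1:=z_0-2i\rho,\qquad w(z):=i+\frac{i}{3\ell^2}\,\frac{z-z_0}{z-z_1}.
$$
For $z\in\Omega_\chi$ we have $|z-z_1|\ge\rho/\ell$, hence $|z-z_0|\le3\ell|z-z_1|$ and $|w(z)-i|\le1/\ell$. It follows that
$$
\operatorname{Im}w-\Lip(\chi)|\operatorname{Re}w|\ge1-\ell|w-i|\ge0 .
$$
Therefore $z\mapsto z+tw(z)$ is a holomorphic self-map of $\Omega_\chi$ for every $t>0$. The domain $\Omega_\chi$ is simply connected, and $e^{2\pi R_\chi}$ is the density of its hyperbolic metric. Since $w(z_0)=i$ and $w'(z_0)=1/(6\ell^2\rho)$, the Schwarz--Pick lemma gives
$$
e^{2\pi R_\chi(z_0+it)}\Big(1+\frac t{6\ell^2\rho}\Big)\le e^{2\pi R_\chi(z_0)} .
$$
Letting $t\to0$, we find $-\partial_yR_\chi(z_0)\ge1/(12\pi\ell^2\rho)$. As $\rho\le Cd(z_0)$ for $z_0\in Q\cap\Omega$, there is $c_0>0$ such that
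\begin{equation}\label{eq:Rmono}
-\partial_yR_\chi\ge c_0/d\qquad\text{in }Q\cap\Omega .
\end{equation}

\step{Step 2: Localization.} By the boundary H\"older estimate~\cite[Theorem 8.27]{GT} and the interior gradient estimate, there is $\alpha\in(0,1)$ with the following property. If $X\in\Omega$ and $h$ is a bounded harmonic function in $\Omega\cap B(X,\delta)$ which takes a constant value continuously on $\partial\Omega\cap B(X,\delta)$, then
\begin{equation}\label{eq:Holder}
|\nabla h(X)|\le C_\delta\, d(X)^{\alpha-1}\sup|h| .
\end{equation}
Let $U$ be an open rectangle slightly larger than $Q$. For $Y\in Q\cap\Omega$, the function $h=G_\Omega(\cdot,Y)-G_\chi(\cdot,Y)$ is harmonic in $U\cap\Omega$ and vanishes on $U\cap\partial\Omega$. Both Green functions are dominated by that of the exterior of a fixed disk lying below the graph. So $h$ is bounded on $\partial U\cap\Omega$, and hence in $U\cap\Omega$, uniformly in $Y$. By symmetry, $\nabla(R_\Omega-R_\chi)(Y)=2\nabla h(Y)$, and this is $O(d(Y)^{\alpha-1})$ by~\eqref{eq:Holder}. Lemma~\ref{lem:Green} then gives $|\nabla R_\chi|\le C/d$ in $Q\cap\Omega$.

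Estimate~\eqref{eq:Holder} also applies to $W_l$ and to $G_\Omega(\cdot,X_k)$. Under the assumptions of (2), formula~\eqref{eq:V} therefore yields
$$
\nabla\Lambda(X_j)\cdot V_j(\bm X)=\frac{|\kappa_j|}2\Big(-(1+\theta y)\partial_yR_\chi+\theta x\,\partial_xR_\chi\Big)(X_j)+O_\delta\big(d(X_j)^{\alpha-1}\big).
$$
For small $\theta$, property (2) follows from~\eqref{eq:Rmono}. Property (1) holds because $1+\theta\chi+\theta x\chi'\ge1/2$ almost everywhere on $[-a,a]$.
\end{proof}

\subsection{Gates and the limiting dynamics}

\begin{definition}\label{def:gate}
Let $\psi$ be smooth near a window $Q$, and let $\sigma=\sgn\kappa_j$. We call $Q$ a \emph{gate} for $(\psi,j)$ if the following holds for some $\Lambda$ as in Lemma~\ref{lem:Lambda}.
\begin{enumerate}[label=(\arabic*)]
\item The set $Q\cap\{\psi=0\}$ consists of two smooth graphs $x=\xi_l(y)$, $|y|\le b$, $l=1,2$, with $-a<\xi_1<\xi_2<a$ and $\Lip(\chi)\sup|\xi_l'|<1$.
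\item On the graph of $\xi_l$ one has $(-1)^l\sigma\partial_x\psi>0$ and $\nabla\Lambda\cdot\nabla^\perp\psi>0$.
\end{enumerate}
\end{definition}

Each of the two graphs meets $\partial\Omega$ exactly once. The field $\nabla^\perp\psi$ runs down one graph and up the other. We denote by $A_-$ and $A_+$ the points where the descending and the ascending graph meet $\partial\Omega$. A gate remains a gate under $C^1$-small changes of $\psi$, and $A_\pm$ move continuously. Set
$$
\mathcal Z':=Q\cap\overline\Omega\cap\{\psi=0\},\qquad\mathcal Z'':=Q\cap\partial\Omega\cap\{\sigma\psi\le0\}.
$$
Then $\mathcal Z'\cup\mathcal Z''$ is a U-shaped arc. It descends from the top of $Q$ to $A_-$, follows $\partial\Omega$ to $A_+$, and ascends again. It meets $\partial Q$ only at its two ends, and $\Lambda$ is strictly increasing along it.

The next proposition says that, in the limit, the vortex skips the part of its orbit between $A_-$ and $A_+$.

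\begin{proposition}\label{prop:passage}
Let $\psi$ be smooth in an open set $O\subset\xR^2$, let $Q\subset O$ be a gate for $(\psi,j)$, and let $L>0$. Consider orbits of $\nabla^\perp\psi$,
$$
\gamma_j:[0,\infty)\to O,\qquad\gamma_k:[0,L]\to(O\cap\Omega)\setminus Q\quad(k\ne j),
$$
whose images have pairwise disjoint closures. Assume that there are times $0<s_-<s_+$, with $s_-<L$, such that
\begin{equation}\label{eq:cross}
\gamma_j(s_\pm)=A_\pm,\qquad\gamma_j(s)\in\Omega\quad\text{for }s\notin[s_-,s_+].
\end{equation}
Let $\eps_n\to0^+$ and let $\psi_n\to\psi$ in $C^2_{\rm loc}(O)$. Let $\bm Z^n$ solve~\eqref{eq:fast} with data $(\eps_n,\psi_n)$, and suppose that $Z^n_k(0)\to\gamma_k(0)$ for all $k$. Then, for large $n$, the solution exists on $[0,L]$ with components in $O\cap\Omega$, and
$$
Z_j^n(L)\to\gamma_j(L+s_+-s_-),\qquad Z_k^n(L)\to\gamma_k(L)\quad(k\ne j).
$$
\end{proposition}

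\begin{proof}
Fix a small $h>0$ and set $B_\pm:=\gamma_j(s_\pm\pm h)$. These points lie on $\mathcal Z'$, in $\Omega$ and in the interior of $Q$. The constants $c_1$ and $C$ below do not depend on $h$, and $o(1)$ refers to $n\to\infty$, uniformly in time.

On $[0,s_--h]$ the curve $(\gamma_k)_k$ stays in a compact subset of $\CN$, so $\bm Z^n$ converges to it there. Fix a small $\delta>0$. Let $I_n=[s_--h,s_n)$, with $s_n\le L$, be the maximal interval on which the solution exists and
\begin{equation}\label{eq:boot}
Z_j^n\in\operatorname{int}Q,\qquad\Lambda(Z_j^n)<\Lambda(B_+),\qquad|Z_k^n-\gamma_k|<\delta\quad(k\ne j).
\end{equation}

\step{Step 1: Location of the vortex.} On $I_n$, the vortices $k\neq j$ stay away from $\partial\Omega$, from $Q$ and from one another. Their drifts are bounded by Lemma~\ref{lem:Green}. Hence $Z_k^n-\gamma_k=o(1)$, and $\psi_n(Z_k^n)$ varies by $o(1)$. The same lemma gives $\mathcal H_0(\bm Z^n)=\frac{\kappa_j^2}{4\pi}\ln\frac1{d(Z_j^n)}+O(1)$. Since $\mathcal K$ is conserved and $\psi(B_-)=0$, we obtain
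\begin{equation}\label{eq:level}
\sigma\psi(Z_j^n)+\frac{\eps_n|\kappa_j|}{4\pi}\ln\frac1{d(Z_j^n)}=o(1)\qquad\text{on }I_n .
\end{equation}
In particular $d(Z_j^n)\ge e^{-C/\eps_n}$, so the solution extends beyond $s_n$.

Let $I_n'$ be the part of $I_n$ where $d(Z_j^n)>\eps_n^2$, and let $I_n'':=I_n\setminus I_n'$. By~\eqref{eq:level}, $\psi(Z_j^n)=o(1)$ on $I_n'$ and $\sigma\psi(Z_j^n)\le o(1)$ on $I_n''$. By compactness of $Q\cap\overline\Omega$,
\begin{equation}\label{eq:near}
\dist(Z_j^n,\mathcal Z')=o(1)\ \text{ on }I_n',\qquad\dist(Z_j^n,\mathcal Z'')=o(1)\ \text{ on }I_n''.
\end{equation}

\step{Step 2: Duration of the passage.} Lemma~\ref{lem:Lambda} gives
$$
\frac{\dd}{\dd s}\Lambda(Z_j^n)\ge(\nabla\Lambda\cdot\nabla^\perp\psi_n)(Z_j^n)+\frac{c\,\eps_n}{d(Z_j^n)}-C\eps_n .
$$
For large $n$, the right-hand side is at least some $c_1>0$ on $I_n'$, by~\eqref{eq:near} and Definition~\ref{def:gate}, and at least $c_1/\eps_n$ on $I_n''$. Thus $\Lambda(Z_j^n)$ is increasing on $I_n$, and $|I_n''|\le C\eps_n$. By~\eqref{eq:near}, the values taken by $\Lambda(Z^n_j)$ on $I_n'$ lie within $o(1)$ of
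$$
[\Lambda(B_-),\Lambda(A_-)]\cup[\Lambda(A_+),\Lambda(B_+)].
$$
This set has measure at most $Ch$. Consequently $|I_n|\le Ch+o(1)$, and $s_n<L$ if $h$ is small and $n$ is large.

\step{Step 3: Conclusion.} By~\eqref{eq:near} and the monotonicity of $\Lambda(Z_j^n)$, the vortex stays within $o(1)$ of the part of $\mathcal Z'\cup\mathcal Z''$ between $B_-$ and $B_+$. This part is a compact subset of $\operatorname{int}Q$. So only the second condition in~\eqref{eq:boot} can fail at time $s_n$, and $\Lambda(Z_j^n(s_n))=\Lambda(B_+)$. Since $\Lambda$ is injective on the arc, $Z_j^n(s_n)\to B_+$.

On $[s_n,L]$ continuous dependence applies again, and gives
$$
Z_j^n(L)=\gamma_j(L-s_n+s_++h)+o(1),\qquad Z_k^n(L)=\gamma_k(L)+o(1).
$$
As $|s_n-s_-|\le Ch+o(1)$ and $h$ is arbitrarily small, the proposition follows.
\end{proof}

\section{Construction of the reference flow}\label{sect:ref}

Fix $\bm X^\ini,\bm X^\fin\in\CN$. We first choose the points at which the vortices will wait, and then a harmonic flow having these points as saddles.

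\subsection{Itineraries and energy balance}

The points $X_j^\ini$ and $X_j^\fin$ are called \emph{terminal}. An \emph{itinerary} is a sequence
$$
\bm P^0=\bm X^\ini,\ \bm P^1,\ \dots,\ \bm P^M=\bm X^\fin\qquad\text{in }\CN
$$
such that $\bm P^{i-1}$ and $\bm P^i$ differ in exactly one component $j(i)$. We say that vortex $j(i)$ makes the $i$-th \emph{jump}. The position of a vortex between two of its consecutive jumps is a \emph{stop}. We require that every vortex jumps at least twice, and that the stops are pairwise distinct and not terminal.

Stops and terminal points together are the \emph{stations}. We list them without repetition as $\bm q^*=(q^*_\nu)_{\nu\in\mathcal I}$, and define $\nu(i,k)$ by $P_k^i=q^*_{\nu(i,k)}$. For $\bm q$ near $\bm q^*$ and $\bm\beta\in\xR^{\mathcal I}$, set $\bm P^i(\bm q):=(q_{\nu(i,k)})_{k=1}^N$ and
\begin{equation}\label{eq:E}
E_i(\bm q,\bm\beta):=\mathcal H_0(\bm P^i(\bm q))-\mathcal H_0(\bm P^{i-1}(\bm q))+\kappa_{j(i)}\big(\beta_{\nu(i,j(i))}-\beta_{\nu(i-1,j(i))}\big),\qquad1\le i\le M.
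\end{equation}
If $\psi(q_\nu)=\eps\beta_\nu$ for all $\nu$, then $\eps E_i$ is the change of $\mathcal K$ in the $i$-th jump. We therefore need all the $E_i$ to vanish.

One case requires separate attention. We call the transfer \emph{resonant} if
$$
\sum_j\kappa_j\delta_{X_j^\ini}=\sum_j\kappa_j\delta_{X_j^\fin}.
$$
Both $\mathcal H_0$ and $\mathcal K$ depend on a configuration only through this measure. In the resonant case $E_1+\dots+E_M$ thus vanishes identically, and one equation is redundant. We put $M':=M-1$ in the resonant case and $M':=M$ otherwise.

\begin{definition}
An itinerary is \emph{balanced} if there is $\bm\beta^*$ such that $E_i(\bm q^*,\bm\beta^*)=0$ for all $i$, and the differentials of $E_1,\dots,E_{M'}$ at $(\bm q^*,\bm\beta^*)$, taken with respect to $\bm\beta$ and the stops only, are linearly independent.
\end{definition}

\begin{proposition}\label{prop:balance}
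Given $\bm Y^1,\dots,\bm Y^n\in\Omega^N$, there are balanced itineraries which pass, in this order, through configurations arbitrarily close to $\bm Y^1,\dots,\bm Y^n$.
\end{proposition}

\begin{proof}
We may assume that the $nN$ points $Y^l_j$ are distinct and not terminal. Moving the vortices one at a time from $\bm X^\ini$ to $\bm Y^1$, then to $\bm Y^2,\dots,\bm Y^n$, and finally to $\bm X^\fin$, gives an itinerary.

\step{Step 1: Exchange of energy.} Fix a point $Y_N'\in\Omega$ which is not a station. On arrival at $\bm Y^1$ we insert, for each $j<N$ in turn, the four jumps
$$
j:\ Y^1_j\to Y_j',\qquad N:\ Y^1_N\to Y_N',\qquad j:\ Y_j'\to Y^1_j,\qquad N:\ Y_N'\to Y^1_N,
$$
where $Y'_1,\dots,Y'_{N-1}$ are to be chosen. Nothing is inserted if $N=1$. Some stops now coincide. We regard them as independent variables and will separate them in Step 2. Put
$$
e_j:=\sum_{i:\,j(i)=j}\big(\mathcal H_0(\bm P^i)-\mathcal H_0(\bm P^{i-1})\big),\qquad\text{so that}\qquad\sum_{j=1}^Ne_j=\mathcal H_0(\bm X^\fin)-\mathcal H_0(\bm X^\ini).
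$$
For $j<N$, let $H_j(X,Y)$ be the value of $\mathcal H_0$ at the configuration obtained from $\bm Y^1$ by placing vortex $j$ at $X$ and vortex $N$ at $Y$. The point $Y_j'$ enters only in $e_j$ and $e_N$, through the terms $F_j(Y_j')$ and $-F_j(Y'_j)$ respectively, where
$$
F_j(X):=H_j(X,Y_N^1)-H_j(X,Y_N').
$$
By~\eqref{eq:H0}, $F_j$ is the sum of $\kappa_j\kappa_N\big(G_\Omega(\cdot,Y_N^1)-G_\Omega(\cdot,Y_N')\big)$ and an affine function of $W_1,\dots,W_m$. It thus extends harmonically to the connected set $\Omega\setminus\{Y_N^1,Y_N'\}$, and it tends to $+\infty$ at one puncture and to $-\infty$ at the other. So it takes every real value. A nonempty level set of a nonconstant harmonic function contains an arc, while the critical points are isolated. Hence $F_j$ takes every value at infinitely many noncritical points.

\step{Step 2: Solution of the equations.} Choose the values of $\bm\beta^*$ at the terminal points so that the numbers $\Delta_j:=\kappa_j\big(\beta^*_{\nu(M,j)}-\beta^*_{\nu(0,j)}\big)$ satisfy
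$$
\sum_j\Delta_j=\mathcal H_0(\bm X^\ini)-\mathcal H_0(\bm X^\fin).
$$
This is possible, since the left-hand side is a nonzero linear form in $\bm\beta^*$ in the nonresonant case, and both sides vanish in the resonant case. By Step 1, we can choose $Y_1',\dots,Y_{N-1}'$, distinct from one another and from all other stations, with $\nabla F_j(Y_j')\ne0$ and
\begin{equation}\label{eq:ej}
e_j+\Delta_j=0
\end{equation}
for $j<N$. The differential of $(e_1,\dots,e_{N-1})$ with respect to $(Y_1',\dots,Y'_{N-1})$ is then onto. We now move the other stops slightly, to make them distinct. By the implicit function theorem, a small adjustment of $Y_1',\dots,Y'_{N-1}$ restores~\eqref{eq:ej}, and the differential remains onto. By summation, \eqref{eq:ej} also holds for $j=N$.

For each vortex $j$, define $\bm\beta^*$ at its successive stops so that $E_i=0$ for all its jumps but the last one. Since $\sum_{j(i)=j}E_i=e_j+\Delta_j=0$, the equation of the last jump holds as well.

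\step{Step 3: Nondegeneracy.} Suppose that $\sum_{i=1}^Mc_i\,\dd E_i=0$, with $c_M=0$ in the resonant case. Varying $\beta_\nu$ at a stop shows that two consecutive jumps of the same vortex have equal coefficients. So $c_i=\bar c_{j(i)}$ for some $\bar c_1,\dots,\bar c_N$. Varying $Y_1',\dots,Y_{N-1}'$ gives $\sum_{j<N}(\bar c_j-\bar c_N)\,\dd e_j=0$, so all the $c_i$ are equal. In the resonant case they vanish because $c_M=0$. Otherwise they vanish because $\sum_iE_i$ is a nonconstant affine function of $\bm\beta$.
\end{proof}

\subsection{Harmonic realization of an itinerary}

Given an itinerary, draw for each jump an arrow from the station which is left to the station which is reached. At most one arrow enters a station and at most one leaves it. The arrows therefore form disjoint cycles and paths. We close each path by one extra arrow, which partitions the stations into \emph{circuits} of length at least two. In each circuit we select one jump, called its \emph{boundary jump}.

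\begin{proposition}\label{prop:ref}
There are an open set $O\subset\xR^2$ containing the stations, such that the components of $O\cap\Omega$ are simply connected, and a harmonic function $\psi$ on $O$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every station is a nondegenerate saddle of $\psi$, with critical value $0$.
\item For every arrow $\nu\to\nu'$ there is a heteroclinic orbit of $\nabla^\perp\psi$ in $O$ from $q^*_\nu$ to $q^*_{\nu'}$.
\item This orbit lies in $\Omega$, unless the arrow is a boundary jump. For a boundary jump of vortex $j$, the orbit satisfies~\eqref{eq:cross} for some $s_-<s_+$ and some gate $Q\subset O$ for $(\psi,j)$ which contains no station.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rmk:stable}
Properties (i)--(iii) make sense for smooth functions, and are stable in the following sense. Let $\tilde\psi$ be $C^3$-close to $\psi$ near the stations, orbits and gates, and suppose that near each station it has a critical point with critical value $0$. By the Morse lemma, in a fixed neighborhood of each station the set $\{\tilde\psi=0\}$ consists of the new saddle and its four local separatrices. The unstable separatrix issued from the saddle near $q_\nu^*$ follows the old orbit into this neighborhood of $q^*_{\nu'}$. Being at level $0$, it joins the stable separatrix there. Thus $\tilde\psi$ satisfies (i)--(iii) for the new saddles, with nearby orbits and the same gates.
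\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:ref}]
We perturb the Green functions of auxiliary domains which protrude from $\Omega$. For each circuit, let $j$ be the vortex making the boundary jump, and let $\sigma=\sgn\kappa_j$.

\step{Step 1: The auxiliary domains.} For each circuit choose a window $[-2a,2a]\times[-2b,2b]$ in which $|\chi|<b$. We take these windows mutually disjoint and free of stations. Let $\Pi:=(-a,a)\times(-2b,2b)$. Join the top side of $\Pi$ to the stations of the circuit by smooth arcs in $\Omega$. These arcs leave that side transversally, are mutually disjoint for all circuits together, and otherwise avoid all the closed rectangles $\overline\Pi$. They can be drawn one after another, with their feet in any prescribed order, because a slit with a free end does not disconnect a domain.

Let $D$ be the union of $\Pi$ and of thin fingers along these arcs, each finger ending at its station in a right angle with straight sides. All other corners are slightly rounded. We obtain Jordan domains $D$ with disjoint closures, and each $D\cap\Omega$ is simply connected. Orient $\partial D$ counterclockwise if $\sigma=1$ and clockwise if $\sigma=-1$. We order the feet so that $\partial D$ visits the stations in the order of the circuit, and so that the piece of $\partial D$ which corresponds to the boundary jump contains the bottom of $\Pi$.

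Choose $\rho>0$ so that the disks $B(q^*_\nu,3\rho)$ are disjoint, lie in $\Omega$ outside the windows, and meet the union of the domains $D$ exactly in a quarter disk. With $Y_D:=(0,-3b/2)\in D\setminus\overline\Omega$, set
$$
O:=\bigcup_D\big(D\setminus\{Y_D\}\big)\cup\bigcup_\nu B(q_\nu^*,2\rho).
$$
The components of $O\cap\Omega$ are simply connected.

\step{Step 2: The Green functions.} In each $D$ let $\psi_0:=\sigma G_D(\cdot,Y_D)$, so that $\sigma\psi_0<0$. Two odd reflections extend $\psi_0$ harmonically to $B(q^*_\nu,3\rho)$. In a complex coordinate $z$ in which the quarter disk lies in the first quadrant, $\psi_0$ is a series in the functions $\operatorname{Im}z^{2k}$, $k\ge1$. Its leading term cannot change sign in this quadrant, so it is a nonzero multiple of $\operatorname{Im}z^2$. This gives (i).

Away from the stations, $\psi_0$ is smooth up to $\partial D$, with nonzero gradient by Hopf's lemma. We extend $\psi_0|_O$ smoothly to a neighborhood of $\partial D$. The arcs of $\partial D$ between consecutive stations are then heteroclinic orbits of $\nabla^\perp\psi_0$, with the chosen orientation.

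Let $\Lambda$ be given by Lemma~\ref{lem:Lambda} for the window. On the segments $\{\pm a\}\times[-b,b]$ we have $\partial_y\psi_0=0$ and $\sigma x\,\partial_x\psi_0>0$, hence
$$
\nabla\Lambda\cdot\nabla^\perp\psi_0=\theta\sigma x\,\partial_x\psi_0>0 .
$$
So $[-a',a']\times[-b,b]$ is a gate for $(\psi_0,j)$ when $a'$ is slightly larger than $a$. Thus $\psi_0$ satisfies (i)--(iii), except that the orbits and gates are not contained in the set $O$ where it is harmonic.

\step{Step 3: Pushing the orbits inside.} The set $K:=\bigcup_D\partial D\setminus\bigcup_\nu B(q_\nu^*,\rho)$ is a finite union of disjoint arcs. Together with the closed disks $\overline B(q_\nu^*,\rho/2)$ it has connected complement. By the classical Runge theorem, the function equal to $\sigma$ near $K\cap\partial D$ and to $0$ near these disks is a uniform limit of complex polynomials there. Taking real parts, after a small correction by Hermite interpolation, we get a harmonic polynomial $h$ with
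$$
\sigma h>0\ \text{ on }K\cap\partial D\ \text{ for every }D,\qquad h(q_\nu^*)=0,\qquad\nabla h(q_\nu^*)=0 .
$$
Let $\psi:=\psi_0+th$, with $t>0$ small. Remark~\ref{rmk:stable} applies to this perturbation. There is a neighborhood $\mathcal U$ of $K\cap\partial D$, independent of $t$, such that $\sigma\psi_0\ge0$ and $\sigma h>0$ in $\mathcal U\setminus D$. Hence $\psi$ has no zero in $\mathcal U\setminus D$. The new orbits lie at level $0$ and close to $\partial D$, so they are contained in $O$. For the same reason, the two graphs of each gate lie in $\{|x|<a\}$. We may therefore take $a'$ slightly smaller than $a$, and then the gate lies in $O$.
\end{proof}

We also need to move the saddles and to change their critical values. For $\bm q$ near $\bm q^*$ and $\bm\beta\in\xR^{\mathcal I}$, let $F$ be the complex polynomial of degree less than $2|\mathcal I|$ with $F(q_\nu)=\beta_\nu-\psi(q_\nu)$ and $F'(q_\nu)=-(\partial_x\psi-i\partial_y\psi)(q_\nu)$. The functions $\psi_{\bm q,\bm\beta}:=\psi+\operatorname{Re}F$ depend smoothly on the parameters, belong to a fixed finite-dimensional space $\mathcal E$ of harmonic functions on $O$, and satisfy
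\begin{equation}\label{eq:family}
\psi_{\bm q^*,0}=\psi,\qquad\psi_{\bm q,\bm\beta}(q_\nu)=\beta_\nu,\qquad\nabla\psi_{\bm q,\bm\beta}(q_\nu)=0 .
\end{equation}
In particular, Remark~\ref{rmk:stable} applies to $\psi_{\bm q,0}$.

\section{Global stationary controllability}\label{sect:main}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\xR^2$ be a bounded connected Lipschitz domain, and let $\Sigma\subset\partial\Omega$ be nonempty and relatively open. Consider arbitrary
\begin{itemize}
\item nonzero intensities $\kappa_1,\dots,\kappa_N$ and real circulations $\mathscr C_1,\dots,\mathscr C_m$;
\item configurations $\bm X^\ini,\bm X^\fin\in\CN$ and time $T>0$;
\item measurable map $\bm\Gamma:[0,T]\to\Omega^N$, exponent $1\le p<\infty$ and tolerance $\eta>0$.
\end{itemize}
Then there is a time-independent Dirichlet control $f\in C_c^\infty(\Sigma)$ such that the solution of~\eqref{eq:KR} with $\bm X(0)=\bm X^\ini$ exists on $[0,T]$ and satisfies
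$$
\bm X(T)=\bm X^\fin,\qquad\|\bm X-\bm\Gamma\|_{L^p(0,T)}<\eta .
$$
There is also a time-independent Neumann control $g\in C_c^\infty(\Sigma)$, with zero mean, having these properties. In both cases the potential has a single-valued harmonic conjugate.
\end{theorem}

\begin{remark}
The existence result for optimal controls in~\cite[Theorem 5.1]{AHY} assumes that some control of class $H^s$ (or $H^{s-1}$ in the Neumann case) achieves the transfer with $\sep(\bm X(t))\ge\delta$. For $0<s\le1$, Theorem~\ref{thm:main} verifies this assumption for every pair of configurations, once $\delta$ is small enough.
\end{remark}

\noindent\textbf{Strategy of the proof.} Approximate $\bm\Gamma$ by a step function, and apply Proposition~\ref{prop:balance} to its values. Giving very short durations to the additional configurations, we obtain a balanced itinerary and a partition of $[0,T]$ into consecutive intervals $J_0,\dots,J_M$ of positive lengths such that
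\begin{equation}\label{eq:step}
\Big\|\bm\Gamma-\sum_{i=0}^M\bm P^i\mathbf 1_{J_i}\Big\|_{L^p(0,T)}<\frac\eta2 .
\end{equation}
Let $O$, $\psi$ and $\psi_{\bm q,\bm\beta}$ be associated with this itinerary as in Section~\ref{sect:ref}. We study~\eqref{eq:fast} with the stream function $\psi_{\bm q,\eps\bm\beta}$, where $(\bm q,\bm\beta)$ is close to $(\bm q^*,\bm\beta^*)$. For each $i$ we construct a solution which waits near $\bm P^i$ for a time of about $|J_i|/\eps$. The conditions for these pieces to fit together form a finite system of equations. As $\eps\to0$, this system converges uniformly to one with a regular zero. It therefore remains solvable for small $\eps$, and also after Runge approximation.

\subsection{Waiting near the stations}

Let $\pm\lambda_\nu$, with $\lambda_\nu>0$, be the eigenvalues of the linearization of $\nabla^\perp\psi$ at $q_\nu^*$, and let $\mu:=\frac12\min_\nu\lambda_\nu$. Let $e_\nu^+$ and $e_\nu^-$ be the corresponding unit eigenvectors which point from $q^*_\nu$ along the orbits of the outgoing and of the incoming arrow. Near the station $\nu$ we use the coordinates
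$$
X=q_\nu+ue_\nu^++ve_\nu^-,
$$
and we call $\{|u|,|v|\le4r\}$ the \emph{box} of $\nu$. When each vortex $k$ lies in the box of $\nu(i,k)$, the system reads
\begin{equation}\label{eq:uv}
\dot u_k=\lambda_{\nu(i,k)}u_k+\mathcal N_k^+(z),\qquad\dot v_k=-\lambda_{\nu(i,k)}v_k+\mathcal N_k^-(z),\qquad z=(u_k,v_k)_{k=1}^N .
\end{equation}
By~\eqref{eq:family}, $|\mathcal N^\pm_k(0)|\le C\eps$. We fix $r>0$ so small that the following holds for all $(\bm q,\bm\beta,\eps)$ close enough to $(\bm q^*,\bm\beta^*,0)$.
\begin{itemize}
\item The boxes are disjoint, lie in $O\cap\Omega$ and avoid the gates. The orbit of an arrow meets only the boxes of its two ends.
\item The functions $\mathcal N_k^\pm$ have Lipschitz constant less than $\mu/4$ for the maximum norm.
\item For the flow $\varphi^s_{\bm q}$ of $\nabla^\perp\psi_{\bm q,0}$, the points whose forward orbit stays in the box of $\nu$ form a graph over the $v$-axis, the local stable manifold. We write $S_\nu(\bm q,v)$ for its point with coordinate $v$. Likewise $U_\nu(\bm q,u)$ parametrizes the local unstable manifold. These maps are smooth and equal $q_\nu$ at $0$, with $\partial_vS_\nu(\bm q^*,0)=e^-_\nu$ and $\partial_uU_\nu(\bm q^*,0)=e_\nu^+$.
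\item One has
\begin{equation}\label{eq:transv}
\partial_u\psi\ne0\quad\text{at }S_\nu(\bm q^*,r).
\end{equation}
This is possible because the quadratic part of $\psi$ at $q_\nu^*$ is a nonzero multiple of $uv$.
\end{itemize}
The following lemma is a version of Shilnikov's boundary value problem~\cite{Shilnikov}.

\begin{lemma}\label{lem:wait}
Let $(\bm q,\bm\beta,\eps)$ be close to $(\bm q^*,\bm\beta^*,0)$, with $\eps>0$. For $0\le i\le M$, $\tau>0$ and $\bm u^i,\bm v^i\in[-2r,2r]^N$, there is a unique solution $\bm Z$ of~\eqref{eq:uv} on $[0,\tau]$ which stays in the boxes and satisfies $v_k(0)=v^i_k$ and $u_k(\tau)=u_k^i$ for all $k$. It depends continuously on $(\bm q,\bm\beta,\bm u^i,\bm v^i)$. It persists, and varies continuously, under $C^1$-small changes of the vector field. Moreover,
\begin{equation}\label{eq:decay}
|\bm Z(s)-\bm P^i(\bm q)|\le C\big(e^{-\mu s}+e^{-\mu(\tau-s)}+\eps\big),
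\end{equation}
and, as $\eps\to0$ and $\tau\to\infty$, uniformly in the other data,
\begin{equation}\label{eq:ends}
Z_k(0)-S_{\nu(i,k)}(\bm q,v_k^i)\to0,\qquad Z_k(\tau)-U_{\nu(i,k)}(\bm q,u_k^i)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
With $\lambda=\lambda_{\nu(i,k)}\ge2\mu$, the problem is equivalent to
\begin{align*}
v_k(s)&=e^{-\lambda s}v_k^i+\int_0^se^{-\lambda(s-s')}\mathcal N_k^-(z(s'))\di s',\\
u_k(s)&=e^{-\lambda(\tau-s)}u_k^i-\int_s^\tau e^{-\lambda(s'-s)}\mathcal N_k^+(z(s'))\di s'.
\end{align*}
If $\|z\|_\infty\le4r$, the right-hand sides are bounded by $2r+(C\eps+\mu r)/(2\mu)\le3r$, and they define a contraction with constant $1/8$. This proves existence, uniqueness and the assertions on continuity.

Let $\varpi(s)$ denote the bracket in~\eqref{eq:decay}. Since $\varpi(s')\le e^{\mu|s-s'|}\varpi(s)$, the integral equations give $\|z/\varpi\|_\infty\le C+\frac14\|z/\varpi\|_\infty$, which is~\eqref{eq:decay}.

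Finally, let $\eps_n\to0$ and $\tau_n\to\infty$, with convergent remaining data. Every locally uniform limit of the solutions consists of orbits of $\varphi^s_{\bm q}$ which stay in their boxes for all $s\ge0$. These orbits lie on the local stable manifolds. By compactness this gives the first limit in~\eqref{eq:ends}, and the second follows by reversing time.
\end{proof}

\subsection{Matching and proof of the theorem}

\noindent\textbf{Step 1: The jumps.} Suppose that the $i$-th jump goes from $\nu$ to $\nu'$. By Remark~\ref{rmk:stable}, $\gamma^i_{\bm q}(s):=\varphi_{\bm q}^s(U_\nu(\bm q,r))$ is a heteroclinic orbit ending at $q_{\nu'}$. For a boundary jump, let $\ell_i(\bm q):=s_+-s_-$ be its travel time from $A_-$ to $A_+$, which is continuous in $\bm q$. For the other jumps let $\ell_i:=0$. Define $L_i>0$ by
$$
\gamma^i_{\bm q^*}\big(L_i+\ell_i(\bm q^*)\big)=S_{\nu'}(\bm q^*,r).
$$
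For a boundary jump we have $0<s_-<L_i$, because the boxes avoid the gate. Near $S_{\nu'}(\bm q^*,r)$, the zero set of $\psi_{\bm q,0}$ is the local stable manifold. Hence, for $\bm q$ near $\bm q^*$,
\begin{equation}\label{eq:ri}
\gamma^i_{\bm q}\big(L_i+\ell_i(\bm q)\big)=S_{\nu'}(\bm q,r_i(\bm q)),
\end{equation}
where $r_i$ is continuous and $r_i(\bm q^*)=r$.

\step{Step 2: The matching equations.} Set $L_0:=0$ and $\tau_i:=|J_i|/\eps-L_i$. Let $\bm Z^i$ be the solution on $[0,\tau_i]$ given by Lemma~\ref{lem:wait}, where we impose
$$
u^{i-1}_{j(i)}=r,\qquad v^i_{j(i)}=r_i(\bm q)+\zeta_i,\qquad1\le i\le M .
$$
The unknown $w$ consists of $\bm q$, $\bm\beta$, the real numbers $\zeta_i$, and all the remaining $u_k^i$ and $v_k^i$. It ranges over a small compact neighborhood $\mathcal W$ of $w^*:=(\bm q^*,\bm\beta^*,0)$. In particular, for $k\ne j(i)$, the orbit of $U_{\nu(i,k)}(\bm q,u_k^{i-1})$ under $\varphi_{\bm q}^s$ stays in its box for $0\le s\le L_i$.

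We continue $\bm Z^{i-1}$, as a solution of~\eqref{eq:fast}, for a further time $L_i$, and set
$$
\hat{\bm Z}^i:=\bm Z^{i-1}(\tau_{i-1}+L_i).
$$
Consider any sequences $\eps_n\to0$ and $w_n\to w$ in $\mathcal W$. By~\eqref{eq:ends}, we may apply Proposition~\ref{prop:passage} to each boundary jump, and ordinary continuous dependence to the other jumps. As $\mathcal W$ is compact, it follows that for small $\eps$ the continuation exists in $O\cap\Omega$ for all $w\in\mathcal W$. Using~\eqref{eq:ri}, it also follows that, uniformly on $\mathcal W$,
\begin{equation}\label{eq:hat}
\hat Z^i_{j(i)}\to S_{\nu(i,j(i))}(\bm q,r_i(\bm q)),\qquad
\hat Z^i_k\to\varphi_{\bm q}^{L_i}\big(U_{\nu(i,k)}(\bm q,u_k^{i-1})\big)\quad(k\ne j(i)).
\end{equation}
For small $\eps$, we define a continuous map $\mathscr F_\eps$ on $\mathcal W$ by the following components:
\begin{enumerate}[label=(\alph*)]
\item $\bm Z^0(0)-\bm X^\ini$ and $\bm Z^M(\tau_M)-\bm X^\fin$;
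\item $\hat Z_k^i-Z_k^i(0)$, for $1\le i\le M$ and $k\ne j(i)$;
\item the $v$-coordinate of $Z^i_{j(i)}(0)$ minus that of $\hat Z^i_{j(i)}$, for $1\le i\le M$;
\item $\eps^{-1}\big(\mathcal K(\bm Z^i(0))-\mathcal K(\hat{\bm Z}^i)\big)$, for $1\le i\le M'$.
\end{enumerate}
The $u$-coordinate of the jumping vortex is not matched directly. That equation would degenerate as $\eps\to0$, and the rescaled energy in (d) replaces it.

\step{Step 3: The limiting equations.} By~\eqref{eq:decay}, $\bm Z^i(\tau_i/2)=\bm P^i(\bm q)+O(\eps)$. Since $\nabla\psi_{\bm q,\eps\bm\beta}$ vanishes at the points $q_\nu$, the constant value of $\mathcal K$ along $\bm Z^i$ is
$$
\eps\Big(\mathcal H_0(\bm P^i(\bm q))+\sum_k\kappa_k\beta_{\nu(i,k)}\Big)+O(\eps^2).
$$
Note that $\mathcal K(\hat{\bm Z}^i)$ is the value of $\mathcal K$ along $\bm Z^{i-1}$. Together with~\eqref{eq:ends} and~\eqref{eq:hat}, this shows that $\mathscr F_\eps$ converges uniformly on $\mathcal W$ to the map $\mathscr F_0$ with components
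\begin{enumerate}[label=(\alph*)]
\item $S_{\nu(0,k)}(\bm q,v_k^0)-X_k^\ini$ and $U_{\nu(M,k)}(\bm q,u_k^M)-X_k^\fin$;
\item $\varphi_{\bm q}^{L_i}\big(U_\nu(\bm q,u_k^{i-1})\big)-S_\nu(\bm q,v_k^i)$, where $\nu=\nu(i,k)$;
\item $\zeta_i$;
\item $E_i(\bm q,\bm\beta)$.
\end{enumerate}
The map $\mathscr F_0$ is smooth and vanishes at $w^*$. We claim that its differential at $w^*$ is onto.

The differentials of the components (a) are
$$
\dd q_{\nu(0,k)}+e^-_{\nu(0,k)}\dd v_k^0,\qquad\dd q_{\nu(M,k)}+e^+_{\nu(M,k)}\dd u_k^M .
$$
A terminal station $\nu$ occurs in one or in two of these expressions. If it occurs once, the variable $q_\nu$ gives surjectivity. If $\nu=\nu(0,k)=\nu(M,l)$, the two expressions define an isomorphism in the four variables $(q_\nu,v_k^0,u_l^M)$, because $e_\nu^+$ and $e_\nu^-$ are independent. The differentials of (b) and (c) are
$$
\exp(\lambda_\nu L_i)\,e_\nu^+\dd u_k^{i-1}-e_\nu^-\dd v_k^i\qquad\text{and}\qquad\dd\zeta_i .
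$$
Each is an isomorphism in variables which occur in no other component. Finally, the differential of (d) is onto with respect to $\bm\beta$ and the stops, since the itinerary is balanced, and these variables do not occur in the differentials of (a)--(c). This proves the claim.

By Lemma~\ref{lem:Brouwer}, there is $\eta_0>0$ such that every continuous map on $\mathcal W$ within uniform distance $\eta_0$ of $\mathscr F_0$ has a zero. We fix a small $\eps$ with $|\mathscr F_\eps-\mathscr F_0|\le\eta_0/2$ on $\mathcal W$.

\step{Step 4: Runge approximation.} For this $\eps$, all the solutions above, for all $w\in\mathcal W$, stay in one compact subset of $\CN\cap O^N$. Apply Proposition~\ref{prop:Runge}, on $O\cap\Omega$, to a basis of $\mathcal E$. This gives linear maps $\mathcal R_n:\mathcal E\to\mathcal S$ such that $\nabla\mathcal R_nh\to\nabla h$ in $C^1_{\rm loc}(O\cap\Omega)$ for all $h\in\mathcal E$.

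We repeat the definition of $\mathscr F_\eps$ with the stream function $\Psi:=\mathcal R_n\psi_{\bm q,\eps\bm\beta}$, both in~\eqref{eq:fast} and in~\eqref{eq:K}. The components (d) depend only on $\nabla\Psi$ in $O\cap\Omega$, because $\bm Z^i(0)$ and $\hat{\bm Z}^i$ lie in the same boxes. By Lemma~\ref{lem:wait} and continuous dependence, the new maps are defined and continuous on $\mathcal W$ for large $n$, and converge uniformly to $\mathscr F_\eps$. For large $n$ the new map therefore has a zero. From now on $\Psi$, $\mathcal K$, $\bm Z^i$ and $\hat{\bm Z}^i$ refer to this zero.

\step{Step 5: Conclusion.} By (d), $\mathcal K$ has the same value along $\bm Z^0,\dots,\bm Z^{M'}$. In the resonant case it has this value along $\bm Z^M$ too, since by (a)
$$
\mathcal K(\bm Z^M(\tau_M))=\mathcal K(\bm X^\fin)=\mathcal K(\bm X^\ini)=\mathcal K(\bm Z^0(0)).
$$
Hence $\mathcal K(\hat{\bm Z}^i)=\mathcal K(\bm Z^i(0))$ for all $1\le i\le M$. By (b) and (c), these two configurations can differ only in the $u$-coordinate of vortex $j(i)$. In both of them this vortex is close to $S_{\nu(i,j(i))}(\bm q^*,r)$. The derivative of $\mathcal K$ in that coordinate is $\kappa_{j(i)}\partial_u\Psi+O(\eps)$. By~\eqref{eq:transv}, it does not vanish on the segment between the two configurations, provided that $\mathcal W$ and $\eps$ are small and $n$ is large. Thus $\hat{\bm Z}^i=\bm Z^i(0)$.

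The pieces therefore form a single solution $\bm Z$ of~\eqref{eq:fast} from $\bm X^\ini$ to $\bm X^\fin$, of total duration $\sum_i(\tau_i+L_i)=T/\eps$. Then $\bm X(t):=\bm Z(t/\eps)$ is a controlled trajectory, with stream function $\Psi/\eps\in\mathcal S$, which achieves the transfer in time $T$.

It remains to compare $\bm X$ with $\bm\Gamma$. For large $n$, estimate~\eqref{eq:decay} still holds, with $C+1$ in place of $C$. So $|\bm X(t)-\bm P^i(\bm q)|=O(\eps)$ on $J_i$, outside a set of measure $O(\eps|\ln\eps|)$. Recall that $\Omega$ is bounded and that $|\bm q-\bm q^*|\le\operatorname{diam}\mathcal W$. If first $\mathcal W$ and then $\eps$ are chosen small enough, \eqref{eq:step} gives $\|\bm X-\bm\Gamma\|_{L^p}<\eta$. This proves Theorem~\ref{thm:main}.\qed

\section{Uniform tracking and the short-time obstruction}\label{sect:unif}

We now ask when a transfer can be made without excursions towards the singularities of the drift.

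\begin{theorem}\label{thm:track}
Let $T>0$, and let $\Gamma_1,\dots,\Gamma_N:[0,T]\to\Omega$ be smooth embeddings with disjoint images. For all $k\in\xN$ and $\eta>0$, there is a controlled trajectory, with stream function in $\mathcal S$, such that
$$
\bm X(0)=\bm\Gamma(0),\qquad\bm X(T)=\bm\Gamma(T),\qquad\|\bm X-\bm\Gamma\|_{C^k([0,T])}<\eta .
$$
\end{theorem}

Taking analytic arcs, constant speeds and small $T$, one recovers~\cite[Theorem 4.1]{AHY}. For the next statement, an \emph{exchange cycle} is a set $J=\{j_1,\dots,j_n\}$ of $n\ge2$ indices with $X^\fin_{j_l}=X^\ini_{j_{l+1}}$ for all $l$ modulo $n$.

\begin{theorem}\label{thm:dich}
Let $\bm X^\ini,\bm X^\fin\in\CN$.
\begin{enumerate}[label=(\arabic*)]
\item If there is no exchange cycle, then there are $\delta,T_0>0$ such that, for every $0<T<T_0$, some controlled trajectory achieves the transfer in time $T$ with $\sep(\bm X(t))\ge\delta$ on $[0,T]$.
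\item If $J$ is an exchange cycle, then every controlled trajectory achieving the transfer in time $T$ satisfies
$$
\min_{0\le t\le T}\sep(\bm X(t))\le\frac{CT}{\sum_{j\in J}|X_j^\fin-X_j^\ini|},
$$
where $C$ depends only on $\Omega$, the intensities and the circulations.
\end{enumerate}
\end{theorem}

\subsection{Transfers along arcs}

Theorems~\ref{thm:track} and~\ref{thm:dich}(1) follow from the method of~\cite{AHY}, applied to different reference solutions. We first recall the local construction of~\cite[Lemma 3.1]{AHY} in complex form. A polynomial embedding $c:[0,\tau]\to\Omega$ extends to a biholomorphism from a thin rectangle around $[0,\tau]$ onto a simply connected neighborhood $O_c$ of the arc. Let $w:[0,\tau]\to\mathbb C$ be such that $\bar w$ extends holomorphically to this rectangle. Define $F$ on $O_c$ by $F'\circ c=i\bar w$. Then $h=\operatorname{Re}F$ is harmonic in $O_c$, and
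\begin{equation}\label{eq:local}
\nabla^\perp h(c(s))=w(s),\qquad0\le s\le\tau .
\end{equation}
This applies to all polynomials $w$, and to any given real-analytic $w$ if the rectangle is thin enough.

\begin{lemma}\label{lem:corr}
Let $\psi$ be harmonic in an open set $O\subset\Omega$ with simply connected components. Let $\bm Z:[0,\tau]\to\CN\cap O^N$ solve~\eqref{eq:fast} with $\eps=\eps_*\ge0$. For $h$ harmonic in $O$, let $\bm Y_h$ solve the linearized equation along $\bm Z$, with zero initial value and forcing term $(\nabla^\perp h(Z_j))_j$. Assume that $h\mapsto\bm Y_h(\tau)$ is onto $\xR^{2N}$.

Then, given $k$ and $\eta>0$, for every $\eps$ close enough to $\eps_*$ there is a solution of~\eqref{eq:fast} with stream function in $\mathcal S$ which has the same endpoints as $\bm Z$ and is $\eta$-close to it in $C^k([0,\tau])$.
\end{lemma}

\begin{proof}
Choose $h_1,\dots,h_{2N}$ such that the vectors $\bm Y_{h_l}(\tau)$ form a basis. Solve~\eqref{eq:fast} from $\bm Z(0)$, with $\eps=\eps_*$ and stream function $\psi+\sum_l\alpha_lh_l$. The final error is a smooth function of $\bm\alpha$, which vanishes at $0$ and has invertible differential there. Restrict $\bm\alpha$ to a closed ball on which the solutions are $\eta/2$-close to $\bm Z$ in $C^k$. Now change $\eps$ slightly, and replace $\psi$ and the $h_l$ by approximations from Proposition~\ref{prop:Runge}. The solutions change arbitrarily little in $C^k$, uniformly on this ball. Lemma~\ref{lem:Brouwer} gives $\bm\alpha$ for which the final error vanishes.
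\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
After an approximation in $C^{k+1}$ which preserves the endpoints, we may assume that the $\Gamma_j$ are polynomial. Let $O$ be the union of disjoint neighborhoods $O_{\Gamma_j}$. Define $\psi$ on $O_{\Gamma_j}$ by~\eqref{eq:local} with $w=\dot\Gamma_j-V_j(\bm\Gamma)$, which is real-analytic. Then $\bm\Gamma$ solves~\eqref{eq:fast} with $\eps=1$.

For a linear system, the map from forcing terms in $L^1$ to final values is continuous and onto. Its target is finite-dimensional, so it remains onto on any dense subspace. By~\eqref{eq:local}, all polynomial forcing terms are available. Lemma~\ref{lem:corr} thus applies with $\eps=\eps_*=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}(1)]
The vortices with $X_j^\ini\ne X_j^\fin$ split into chains $j_1,\dots,j_n$, in which vortex $j_l$ goes from $Y_{l-1}$ to $Y_l$ and the points $Y_0,\dots,Y_n$ are distinct. Different chains have no point in common. For each chain choose a smooth embedding $c:[0,n]\to\Omega$ with $c(l)=Y_l$. We take these arcs mutually disjoint and away from the remaining vortices. By approximation and Lagrange interpolation, we may take them polynomial.

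Define $\psi$ on $O_c$ by~\eqref{eq:local} with $w=\dot c$, and set $Z_{j_l}(s):=c(l-1+s)$ for $0\le s\le1$. If $X_j^\ini=X_j^\fin$, set $\psi:=0$ on a small disk around this point and $Z_j(s):=X_j^\ini$. Then $\bm Z$ is a collision-free solution of~\eqref{eq:fast} with $\eps=0$, and the linearized equations are decoupled.

Within a chain, the forcing terms $(w(l-1+\cdot))_{l=1}^n$, with $w$ polynomial, are dense in $L^1(0,1)^n$. For a resting vortex, linear functions $h$ give any constant forcing term, and hence any final value. So Lemma~\ref{lem:corr} applies with $\eps_*=0$. We take $\eps=T$ and rescale time.
\end{proof}

\subsection{The obstruction}

Both negative results come from the fact that the control does no work along a closed curve.

\begin{lemma}\label{lem:work}
Let $\bm X$ be a controlled trajectory, and suppose that $\{X_j(t_1):j\in J\}=\{X_j(t_2):j\in J\}$ for some $t_1<t_2$ and some set of indices $J$. If $\sep(\bm X)\ge\delta$ on $[t_1,t_2]$, then
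$$
\sum_{j\in J}\int_{t_1}^{t_2}|\dot X_j|\di t\le\frac{C(t_2-t_1)}\delta,
$$
where $C$ depends only on $\Omega$, the intensities and the circulations.
\end{lemma}

\begin{proof}
Since $\Phi$ is single-valued and does not depend on time,
$$
0=\sum_{j\in J}\big(\Phi(X_j(t_2))-\Phi(X_j(t_1))\big)=\sum_{j\in J}\int_{t_1}^{t_2}(\dot X_j-V_j)\cdot\dot X_j\di t .
$$
The Cauchy--Schwarz inequality and Lemma~\ref{lem:Green} give $\sum_J\int|\dot X_j|^2\le\sum_J\int|V_j|^2\le C(t_2-t_1)\delta^{-2}$. A second use of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Theorem~\ref{thm:dich}(2) is the case $t_1=0$, $t_2=T$. The lemma also shows that the range of $p$ in Theorem~\ref{thm:main} is optimal.

\begin{proposition}\label{prop:infty}
For all $\bm X^\ini,\bm X^\fin\in\CN$ and $T>0$, there is a smooth path $\bm\Gamma:[0,T]\to\CN$ from $\bm X^\ini$ to $\bm X^\fin$ which is not a uniform limit of controlled trajectories.
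\end{proposition}

\begin{proof}
Since $\CN$ is open and connected, we can choose $\bm\Gamma$ so that $\Gamma_1$ has a transversal self-crossing $\Gamma_1(t_1)=\Gamma_1(t_2)$, with $0<t_1<t_2<T$. Let $2\ell$ be the diameter of $\Gamma_1([t_1,t_2])$, and let $2\delta:=\min\sep(\bm\Gamma)$. After a re-parametrization, which changes neither $\ell$ nor $\delta$, we have $C(t_2-t_1)<\ell\delta$, with $C$ from Lemma~\ref{lem:work}.

Let $\bm X$ be a continuous path uniformly close to $\bm\Gamma$. Lemma~\ref{lem:Brouwer}, applied to $(t,t')\mapsto\Gamma_1(t)-\Gamma_1(t')$, gives $t_1',t_2'$ close to $t_1,t_2$ with $X_1(t_1')=X_1(t_2')$. This loop has diameter at least $\ell$, and $\sep(\bm X)\ge\delta$. By Lemma~\ref{lem:work} with $J=\{1\}$, $\bm X$ is not a controlled trajectory.
\end{proof}

\appendix

\section{Technical results}\label{app}

The first statement is the localized Runge theorem of~\cite[Theorem 3.6]{AHY}, rewritten for stream functions. We recall the duality argument.

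\begin{proposition}[Localized Runge approximation]\label{prop:Runge}
Let $\psi$ be harmonic in an open set $O\subset\Omega$ with simply connected components. Then there are $\Psi_n\in\mathcal S$ such that $\nabla\Psi_n\to\nabla\psi$ in $C^k_{\rm loc}(O)$ for every $k$.
\end{proposition}

\begin{proof}
Write $\nabla^\perp\psi=\nabla U$ with $U$ harmonic in $O$. By the Riemann mapping theorem, $O$ is exhausted by finite unions $K$ of disjoint closed smooth Jordan domains, and $\Omega\setminus K$ is then connected. Call the potential of a control admissible if it has a single-valued conjugate. By interior estimates and the Hahn--Banach theorem, it suffices to show that a signed measure $\mathfrak m$ on $K$ which annihilates all admissible potentials annihilates $U$. Shrinking $\Sigma$, we assume that it lies in one boundary component. We use the fact that a harmonic function on a connected domain which is constant on $\Sigma$ and has zero conormal derivative there is constant~\cite[Proposition A.4]{AHY}.

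In the Dirichlet case, let $v:=\int G_\Omega(\cdot,Y)\di\mathfrak m(Y)$. By Green's formula, the flux of $\Phi$ through $\Sigma_l$ is $\langle\partial_nW_l,f\rangle$, and $\int\Phi\di\mathfrak m=\langle\partial_nv,f\rangle$. The latter vanishes whenever all the fluxes do. So there are constants $c_l$ such that $v-\sum c_lW_l$ has zero conormal derivative on $\Sigma$. This function is constant on $\Sigma$, and hence in $\Omega\setminus K$.

In the Neumann case, all fluxes vanish and every potential is admissible. This includes the constants, so $\mathfrak m(K)=0$ and we can solve $\Delta v=\mathfrak m$ with $\partial_nv=0$. Green's formula gives $\int_{\partial\Omega}vg=0$ for all controls $g$. So $v$ is constant on $\Sigma$, and hence in $\Omega\setminus K$.

In both cases $\mathfrak m=\Delta v_0$ for a distribution $v_0$ supported in $K$. Therefore $\int U\di\mathfrak m=\langle v_0,\Delta U\rangle=0$.
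\end{proof}

\begin{lemma}[Persistence of regular zeros]\label{lem:Brouwer}
Let $F_0$ be a $C^1$ map with values in $\xR^n$, defined on a compact neighborhood $\mathcal W$ of a point $w^*$ of a Euclidean space. Assume that $F_0(w^*)=0$ and that $\dd F_0(w^*)$ is onto. Then there is $\eta_0>0$ such that every continuous map $F:\mathcal W\to\xR^n$ with $|F-F_0|\le\eta_0$ has a zero.
\end{lemma}

\begin{proof}
For small $\eta_0$, the implicit function theorem gives a continuous right inverse $\iota:\overline B(0,\eta_0)\to\mathcal W$ of $F_0$. The map $y\mapsto y-F(\iota(y))$ sends this ball into itself, so it has a fixed point by Brouwer's theorem.
\end{proof}

\begin{lemma}[Green function and drift]\label{lem:Green}
For distinct $X,Y\in\Omega$,
$$
\Big|R_\Omega(Y)-\frac1{2\pi}\ln\frac1{d(Y)}\Big|\le C,\qquad|\nabla R_\Omega(Y)|\le\frac C{d(Y)},\qquad|G_\Omega(X,Y)|\le C+\frac1{2\pi}\ln\Big(1+\frac{d(Y)}{|X-Y|}\Big).
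$$
Moreover, for $\bm X\in\CN$,
$$
|V_j(\bm X)|\le\frac C{d(X_j)}+\sum_{k\ne j}\frac C{|X_j-X_k|}.
$$
\end{lemma}

\begin{proof}
By the exterior cone condition, there is a point $Y^*$ with $|Y-Y^*|\le2d(Y)$ and $\dist(Y^*,\Omega)\ge c\,d(Y)$. For $X\in\partial\Omega$ we then have $d(Y)\le|X-Y|\le C|X-Y^*|$. The function
$$
h(X):=\frac1{2\pi}\ln\frac{|X-Y|}{d(Y)}-G_\Omega(X,Y)=\frac1{2\pi}\ln\frac1{d(Y)}-\tilde R_\Omega(X,Y)
$$
is harmonic in $\Omega$, and the maximum principle gives
$$
0\le h(X)\le\frac1{2\pi}\ln\frac{C|X-Y^*|}{d(Y)}\le C+\frac1{2\pi}\ln\Big(1+\frac{|X-Y|}{d(Y)}\Big).
$$
As $G_\Omega\le0$, this proves the bounds on $R_\Omega$ and $G_\Omega$. It also gives $|\nabla h|\le C/d(Y)$ in $B(Y,d(Y)/2)$. Hence $|\nabla R_\Omega(Y)|=2|\nabla h(Y)|\le C/d(Y)$, and $|\nabla_XG_\Omega(X,Y)|\le C/|X-Y|$ for $X$ in this disk.

For $X$ outside this disk, $|G_\Omega(X,Y)|\le C$. The gradient estimate for the positive harmonic function $-G_\Omega(\cdot,Y)$ then gives $|\nabla_XG_\Omega(X,Y)|\le C/\min(d(X),|X-Y|)$. Finally, $0\le W_l\le1$, so that $\bm b$ is bounded and $|\nabla W_l|\le C/d$. The bound on $V_j$ now follows from~\eqref{eq:V}.
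\end{proof}

\end{document}
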